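\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title{On the finite blocking property in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{demo}{\medskip\noindent{\bf Proof:} }{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Gamma$ be a lattice in a connected Lie group $G$. The space
$G/\Gamma$ has the finite blocking property if, given any two of its points,
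finitely many other points suffice to meet all the arcs of orbits of
one-parameter subgroups that join them. Gutkin conjectured that this happens
only when $G$ is abelian. We prove this conjecture, and extend it to all
homogeneous spaces of finite volume. We also show that almost no pair can be
blocked when $G$ has exponential growth, and that no pair at all can be blocked
when $G$ is semisimple without compact factors.
\end{abstract}

\section*{Introduction}

When a connected Lie group $G$ acts transitively on a manifold $M$, the orbits
of its one-parameter subgroups play the role of straight lines. A {\em
connecting curve} from $p$ to $q$ (the case $p=q$ is allowed) is a non-constant
path $t\mapsto\exp(tx)p$, $0\le t\le1$, that ends at $q$. The pair $(p,q)$ is
{\em blockable} if some finite subset of $M\setminus\{p,q\}$ meets all these
curves. We say that $M$ has the {\em finite blocking property} if every pair is
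blockable.

The model is the torus $\R^d/\Z^d$, where the midpoints do the blocking. The
question of which other spaces behave in this way has been studied along two
lines.

\begin{enumerate}
\item For billiard trajectories and geodesics, see Monteil \cite{Mo} for
polygons and translation surfaces, and \cite{GS,BG,LS,BaG} for Riemannian
manifolds.
\item For orbits of one-parameter subgroups, Gutkin conjectured in 2012 that
the quotient $G/\Gamma$ by a lattice has the property only in the case of
$\R^d/\Z^d$ \cite[Conjecture 2]{Gu}. He proved this for nilmanifolds, and
showed that almost no pair is blockable in a Heisenberg manifold. Bidar then
treated $SL(n,\R)/SL(n,\Z)$ and some quaternionic quotients of $SL(2,\R)$
\cite{Bi1}, and the quotients of $Sol$ \cite{Bi2}. For $SL(2,\R)/SL(2,\Z)$ and
for $Sol$, he found dense sets of non-blockable pairs. To our knowledge, the
conjecture was known only for these spaces and for those that reduce to them
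through finite covers, products or closed orbits.
\end{enumerate}

We are concerned with the second line, and our main result is\\

\noindent{\bf Theorem \ref{th-main}.} {\em Let $\Gamma$ be a lattice in a
connected Lie group $G$. Then $G/\Gamma$ has the finite blocking property if and
only if $G$ is abelian.}\\

The strategy comes from the local lemma of Monteil \cite[Lemma 1]{Mo}. He builds
a sequence of trajectories between two points. A point lying on infinitely many
of them would impose a linear relation whose coefficients do not depend on the
trajectory, and this relation fails in the limit. His relation comes from the
$\Q$-independence of two lengths, and the proofs in \cite{Gu,Bi1,Bi2} also rely
on explicit arithmetic, which is not available for an arbitrary lattice. We get
the relation by moving the endpoint instead. For a generic endpoint, {\em one}
linear map of the Lie algebra governs all the curves that go through a given
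point (Lemma \ref{local}).

Section \ref{defs} collects the tools, and section \ref{compact} deals with
compact groups. Section \ref{sec-local} contains the local lemma. Sections
\ref{sec-exp} and \ref{sec-pol} prove the next two statements, from which
Theorem \ref{th-main} follows. Here ``generic'' means outside a set that is both
null and meagre.\\

\noindent{\bf Theorem \ref{th-exp}.} {\em If $G$ has exponential growth, the
generic pair in $G/\Gamma$ is not blockable.}\\

\noindent{\bf Theorem \ref{th-pol}.} {\em Let $G$ have polynomial growth. If
$\Ad(\Gamma)$ is infinite, the generic pair in some neighbourhood of the
diagonal is not blockable. If $\Ad(\Gamma)$ is finite, the generic pair is
blockable.}\\

The last section extends Theorem \ref{th-main} to non-discrete stabilizers
(Theorem \ref{th-general}) and proves\\

\noindent{\bf Theorem \ref{th-ss}.} {\em If $G\ne\{e\}$ is semisimple without
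compact factors, no pair in $G/\Gamma$ is blockable.}

\section{Definitions and first results}\label{defs}

Standard facts on Lie groups are used freely; see \cite{Kn}.

\subsection{Connecting curves}

Except in subsection \ref{nondiscrete}, $\Gamma$ is a lattice, $M=G/\Gamma$, the
point $o\in M$ is the coset $\Gamma$, and $\mu$ is the invariant probability
measure. We fix a norm on the Lie algebra $\g$. Since $G$ has a lattice, it is
unimodular, so every $\ad x$ has trace zero. Passing to the universal cover of
$G$ changes neither $M$, nor the connecting curves, nor $\Ad(\Gamma)$. So we
assume that $G$ is simply connected.

Let $a(x)\ge0$ be the largest real part of an eigenvalue of $\ad x$. We say that
$G$ has {\em exponential growth} if $a(x)>0$ for some $x$. Otherwise all these
eigenvalues are purely imaginary, and $G$ has {\em polynomial growth}. (These
terms agree with volume growth, but we only use the definition.)

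A subset of a manifold is {\em thin} if it is contained in a countable union of
compact null sets. A thin set is null and meagre. A property is {\em generic} if
it holds outside a thin set.

We write $c_x(t)=\exp(tx)o$. The translation by $h\in G$ sends the connecting
curves of $(o,m)$ to those of $(ho,hm)$, and $(h,m)\mapsto(ho,hm)$ is a local
diffeomorphism from $G\times M$ onto $M\times M$. So it is enough to study the
pairs $(o,m)$, including for statements about generic pairs.

The action of $G$ identifies every tangent space of $M$ with $\g$. Put
$\varphi(z)=(e^z-1)/z$. By the formula for the differential of $\exp$, the
differential of $(x,t)\mapsto c_x(t)$ is
\begin{equation}\label{diff}
(\eta,\tau)\longmapsto t\,\varphi(t\ad x)\eta+\tau x .
\end{equation}
We call $x$ {\em regular} if $\varphi(\ad x)$ is invertible, that is, if $\ad x$
has no eigenvalue in $2\pi i\Z\setminus\{0\}$. In that case $f_t(\ad x)$ is well
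defined, where
\begin{equation}\label{ft}
f_t(z)=\frac{t\varphi(tz)}{\varphi(z)}=\frac{e^{tz}-1}{e^z-1}
=t+\frac{t(t-1)}2z+O(z^2).
\end{equation}

\subsection{The nilradical}

Let $\n$ be the nilradical of $\g$ and $N$ the corresponding closed normal
subgroup. A bar denotes the projection to $\bar\g=\g/\n$ or to $\bar G=G/N$.
Since $[\g,\mathrm{rad}\,\g]\subset\n$, the algebra $\bar\g$ is reductive.

Let $\mathrm{gr}\,\g$ be the sum of the quotients of a composition series of the
adjoint representation. By Engel's theorem $N$ acts trivially on it, so it is a
representation of $\bar G$. In particular, the eigenvalues of $\ad x$ depend
only on $\bar x$, and those of $\Ad h$ depend only on $\bar h$.

\begin{lem}\label{lift}
(i) If $x$ is regular, then $N\exp(x)\subset\exp(x+\n)$.

(ii) For generic $m$, every $h\in G$ such that $ho=m$ and $\bar
h\in\exp(\bar\g)$ belongs to $\exp(\g)$.
\end{lem}

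\begin{demo}
(i) Let $\n_1=\n$ and $\n_{k+1}=[\n,\n_k]$. These are ideals of $\g$, and the
$N_k=\exp\n_k$ are closed normal subgroups. Let $h\in N\exp(x)$, and suppose
that $h=\exp(u)\exp(x_k)$ with $u\in\n_k$ and $x_k\in x+\n$; this holds for
$k=1$. Since $x_k$ is regular, we can put $w=\varphi(\ad x_k)^{-1}u\in\n_k$. The
right logarithmic derivative of $s\mapsto\exp(x_k+sw)$ is
$\varphi(\ad(x_k+sw))w$, which equals $u$ modulo $\n_{k+1}$. Hence $h\in
N_{k+1}\exp(x_k+w)$. We conclude by induction, since $\n_k=0$ for large $k$.

(ii) The non-regular elements form the preimage of a set $\Sigma\subset\bar\g$,
which is the zero set of a non-zero analytic function. So $\exp(\Sigma)$ is thin
in $\bar G$, and $\{ho:\bar h\in\exp(\Sigma)\}$ is thin in $M$. For $m$ outside
this set, (i) applies.
\end{demo}

\subsection{Recurrence}

For $y\in\g$, let $\g^+$ (resp. $\g^-$) be the real subspace given by the
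generalized eigenspaces of $\ad y$ for the eigenvalues of positive (resp.
negative) real part. Let $L(y)$ be the group generated by $\exp\g^+$ and
$\exp\g^-$. The next lemma is Mautner's classical argument \cite{Ma}.

\begin{lem}\label{rec}
For every open set $W\subset M$ and every $l\in L(y)$,
$$\limsup_{s\to+\infty}\mu(\exp(sy)W\cap lW)\ge\mu(W)^2 .$$
\end{lem}

\begin{demo}
Let $F\in L^2(M)$ be fixed by $\exp(\R y)$, and let $u\in\exp\g^\pm$. Then
$\|uF-F\|=\|\exp(sy)u\exp(-sy)F-F\|$, which tends to $0$ as $s\to\mp\infty$. So
$F$ is fixed by $L(y)$. Let $P$ be the orthogonal projection onto the space of
such $F$. By the mean ergodic theorem, the average of $\mu(\exp(sy)W\cap lW)$
over $s\in[0,S]$ tends to $\langle P1_W,1_{lW}\rangle=\langle
P1_W,1_W\rangle=\|P1_W\|^2\ge\mu(W)^2$.
\end{demo}

\section{Some remarks around the compact case}\label{compact}

A pair $(o,m)$ whose connecting curves have finitely many midpoints is
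blockable. Indeed, every connecting curve contains a connecting arc that avoids
$o$ and $m$ in its interior, and the midpoint of this arc lies in
$M\setminus\{o,m\}$. Gutkin and Schroeder used midpoints for symmetric spaces of
compact type \cite{GS}, and the same argument gives the first part of

\begin{prop}\label{prop-compact}
Suppose that $\Ad(\Gamma)$ is finite. Then the generic pair is blockable. All
pairs are blockable if and only if $G$ is abelian.
\end{prop}

\begin{demo}
The central elements of $G$ that lie in $\Gamma$ form a subgroup $\Gamma_0$ of
finite index in $\Gamma$. The connected Lie group $K=G/\Gamma_0$ has finite Haar
measure, so it is compact, and $M$ is the quotient of $K$ by a finite subgroup.

For generic $m$, each of the finitely many $h\in K$ with $ho=m$ has the
following property: the fixed space of $\Ad h$ is the Lie algebra of a maximal
torus $T_h$. If $\exp x=h$, then $x$ belongs to this space, so $\exp(x/2)$ is
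one of the finitely many square roots of $h$ in $T_h$. Thus $(o,m)$ has finitely
many midpoints. If $G$ is abelian, this applies to every $m$.

If $G$ is not abelian, there is a homomorphism $\iota:SU(2)\to K$ with finite
kernel. Let $m=\iota(-1)o$. The meridians of the sphere $SU(2)$ from $1$ to $-1$
are arcs of one-parameter subgroups, disjoint except at their ends. They project
to connecting curves from $o$ to $m$. The map $k\mapsto\iota(k)o$ has finite
fibres, so a point other than $o$ and $m$ blocks only finitely many meridians.
\end{demo}

Here $m$ may be equal to $o$. This cannot be avoided, since in $SO(3)$ every
pair of distinct points is blockable.

The following example explains why Theorem \ref{th-pol} only deals with pairs
close to the diagonal. Let $G=\R\ltimes\mathbb C$, with
$(\theta,u)(\theta',u')=(\theta+\theta',u+e^{i\theta}u')$, and let
$\Gamma=6\pi\Z\times\Z[i]$. Then $\Ad(\Gamma)$ is infinite, and for
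$\theta\ne0$,
$$\exp(t(\theta,w))=\Big(t\theta,\ w\,\frac{e^{it\theta}-1}{i\theta}\Big).$$
If the first coordinate of $m$ lies in $]2\pi,4\pi[$ modulo $6\pi$, every
connecting curve from $o$ to $m$ has $|\theta|>2\pi$. It therefore goes through
one of the two points $(\pm2\pi,0)o$. So there is a non-empty open set of
blockable pairs.

\section{A local lemma}\label{sec-local}

\begin{lem}\label{local}
The generic $m\in M$ has the following properties. Every $x$ with $c_x(1)=m$ is
regular. Moreover, for every $b\in M$ there is a linear map $D:\g\to\g$ such that
$$(D-f_t(\ad x))\,\g\subset\R x$$
for all the pairs $(x,t)\in\g\times\R$ that satisfy $c_x(1)=m$ and $c_x(t)=b$.

In particular, each such $x$ is an eigenvector of $D$, and $D$ and $f_t(\ad x)$
induce the same map on $\g/\R x$.
\end{lem}

One can think of $D$ as the derivative of the blocking point $b$ with respect to
$m$, although $b$ is not assumed to depend on $m$ in any regular way.

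\begin{demo}
For $k\ge1$, let $Z_k\subset(\g\times\R)^k$ be the set of all
$\zeta=(x_i,t_i)_{i\le k}$ such that $c_{x_i}(1)$ and $c_{x_i}(t_i)$ are both
independent of $i$. Define $\pi:(\g\times\R)^k\to M$ by $\pi(\zeta)=c_{x_1}(1)$.
Taking differences of coordinates in charts of $M$, we can write $Z_k$ locally
as the zero set of a smooth map $F$. By (\ref{diff}), for $\zeta\in Z_k$ the
space $K_\zeta=\ker dF_\zeta$ consists of the $(\eta_i,\tau_i)_{i\le k}$ such
that both
\begin{equation}\label{lin}
\xi=\varphi(\ad x_i)\eta_i\qquad\mbox{and}\qquad
\beta=t_i\varphi(t_i\ad x_i)\eta_i+\tau_ix_i
\end{equation}
are independent of $i$. On $K_\zeta$, the differential of $\pi$ is given by
$\xi$.

Let $Z_{k,r}$ be the set of $\zeta\in Z_k$ such that $\dim K_\zeta=r$ and
$d\pi(K_\zeta)\ne\g$. Near a point $\zeta\in Z_{k,r}$, choose a maximal family
of components of $F$ whose differentials are independent at $\zeta$. They define
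a submanifold $S$ of dimension $r$ that locally contains $Z_k$. For $\zeta'\in
Z_{k,r}\cap S$ we have $K_{\zeta'}\subset T_{\zeta'}S$, and the two spaces have
the same dimension. So they are equal, and $\zeta'$ is a critical point of
$\pi|_S$. Countably many such $S$ cover $Z_{k,r}$. By Sard's theorem,
$E=\bigcup_{k,r}\pi(Z_{k,r})$ is thin.

Let $m\notin E$. Whenever $\zeta\in Z_k$ and $\pi(\zeta)=m$, the system
(\ref{lin}) can be solved for every $\xi\in\g$. For $k=1$, this says that every
$x$ with $c_x(1)=m$ is regular.

Now fix $b$, and let $I$ be the set of pairs $(x,t)$ in the statement. For
$J\subset I$, consider the vector space
$$R_J=\{(\xi,\beta)\in\g\times\g:\ \beta-f_t(\ad x)\xi\in\R x
\mbox{ for all }(x,t)\in J\}.$$
If $J$ is finite, (\ref{lin}) shows that $R_J$ projects onto the first factor.
If $J$ is a finite set for which $\dim R_J$ is minimal, then $R_J=R_I$. Hence
$R_I$ projects onto the first factor, and so contains the graph of a linear map
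$D$. The last assertion follows from $f_t(\ad x)x=tx$.
\end{demo}

\section{Finite blocking property in exponential growth}\label{sec-exp}

In this section $G$ has exponential growth. We first build a sequence of
connecting curves, then we show that it cannot be blocked.

Write $\bar\g=\z\oplus\s$, with $\z$ central and $\s$ semisimple. We choose
$y\in\g$ with $a(y)>0$ as follows.
\begin{itemize}
\item If $\s$ is not compact, take $\bar y$ in an open Weyl chamber of the
abelian part of an Iwasawa decomposition of $\s$.
\item If $\s$ is compact, take $x$ with $a(x)>0$, and let $\bar y$ be the
$\z$-component of $\bar x$. The $\s$-component commutes with $\bar y$ and has
imaginary eigenvalues on $\mathrm{gr}\,\g$, so $a(y)=a(x)$.
\end{itemize}
In both cases $\ad\bar y$ is diagonalizable over $\R$, and
$\bar\g=\bar\g^+\oplus\bar\g^0\oplus\bar\g^-$, where $\bar\g^0=\ker\ad\bar y$
and $\bar\g^\pm$ is the image of $\g^\pm$. Let $\bar G^0$ be the connected
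subgroup with Lie algebra $\bar\g^0$. The restricted root decomposition gives
two facts.

First, $\bar\g^0$ is the direct sum of an abelian algebra and a compact one, so
$\bar G^0=\exp\bar\g^0$. Second, $\bar\g^0$ contains $\z$ and the compact simple
ideals of $\s$, while $\bar\g^+$ and $\bar\g^-$ generate the other simple
ideals. So $\bar G=\bar G^0\,\bar L$, where $\bar L$ is the image of $L(y)$.

We need a form of the usual closing lemma of hyperbolic dynamics.

\begin{lem}\label{closing}
Let $k\in\bar G^0$, $k_s=k\exp(s\bar y)$ and $\delta>0$. There is a
neighbourhood $O$ of $e$ in $\bar G$ such that, for all large $s$ and all $u\in
O$,
$$uk_s=c\,\exp(z)k_s\,c^{-1}$$
for some $z\in\bar\g^0$ with $|z|<\delta$ and some $c\in\bar G$ within distance
$\delta$ of $e$.
\end{lem}

\begin{demo}
For $(p,z,q)\in\bar\g^+\times\bar\g^0\times\bar\g^-$, put
$c=\exp(\Ad(k_s^{-1})p)\exp(q)$. Then
$c\exp(z)k_sc^{-1}=\Phi_s(p,z,q)k_s$, where
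$$\Phi_s(p,z,q)=\exp(\Ad(k_s^{-1})p)\exp(q)\exp(z)\exp(-\Ad(k_s)q)\exp(-p).$$
As $s\to+\infty$, the maps $\Ad(k_s^{-1})|_{\bar\g^+}$ and
$\Ad(k_s)|_{\bar\g^-}$ tend to $0$. So $\Phi_s$ converges, in the $C^1$ topology
near $0$, to $\exp(q)\exp(z)\exp(-p)$, which is a local diffeomorphism at $0$.
Moreover $\Phi_s(0)=e$. By the inverse function theorem, the image under
$\Phi_s$ of any given ball around $0$ contains a fixed neighbourhood of $e$ for
all large $s$.
\end{demo}

\begin{prop}\label{curves}
For generic $m$, there are $x_n\in\g$ with $c_{x_n}(1)=m$ and $a(x_n)\to\infty$.
\end{prop}

\begin{demo}
Let $m=go$ satisfy Lemma \ref{lift}(ii). Write $g=g_0l$, with $\bar g_0\in\bar
G^0$ and $l\in L(y)$. Apply Lemma \ref{rec} to smaller and smaller
neighbourhoods of $o$. We get $s_n\to+\infty$ and $v_n,w_n\to e$ such that
$\exp(s_ny)v_no=lw_no$. The element
$$h_n=gw_n^{-1}l^{-1}\exp(s_ny)v_n$$
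sends $o$ to $m$, and
$$v_nh_nv_n^{-1}=u_n\,g_0\exp(s_ny),\qquad\mbox{where }
u_n=v_ngw_n^{-1}g^{-1}\to e.$$
By Lemma \ref{closing}, for large $n$ the element $\bar h_n$ is conjugate to
$r_n\exp(s_n\bar y)$, where $r_n\in\bar G^0$ is bounded in $\bar G$. This
product lies in $\bar G^0=\exp\bar\g^0$. So $\bar h_n\in\exp\bar\g$, and Lemma
\ref{lift}(ii) gives $h_n=\exp(x_n)$.

Let $\rho$ denote the spectral radius on $\mathrm{gr}\,\g$. Since $r_n$ commutes
with $\exp(s_n\bar y)$,
$$e^{s_na(y)}=\rho(\exp(s_n\bar y))\le\rho(r_n^{-1})\,\rho(\bar h_n)
=\rho(r_n^{-1})\,e^{a(x_n)}.$$
As $\rho(r_n^{-1})$ is bounded, $a(x_n)\to\infty$.
\end{demo}

\begin{thm}\label{th-exp}
If $G$ has exponential growth, the generic pair in $G/\Gamma$ is not blockable.
\end{thm}

\begin{demo}
Let $m$ satisfy Lemma \ref{local} and Proposition \ref{curves}, and put
$a_n=a(x_n)$ and $d=\dim\g$. Suppose that a point $b\notin\{o,m\}$ lies on
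infinitely many of the curves $c_{x_n}$. After extraction, $b=c_{x_n}(t_n)$ with
$0<t_n<1$, and $a_n>0$, for all $n$. Let $D$ be given by Lemma \ref{local}.

The map $\ad x_n$ has an eigenvalue $\lambda_n$ of real part $a_n$. Since its
trace is zero, it also has an eigenvalue $\nu_n$ of real part at most $-a_n/d$.
Both are non-zero, so they remain eigenvalues on $\g/\R x_n$. Therefore
$f_{t_n}(\lambda_n)$ and $f_{t_n}(\nu_n)$ are eigenvalues of $D$. After a second
extraction, they do not depend on $n$:
$$f_{t_n}(\lambda_n)=\alpha,\qquad f_{t_n}(\nu_n)=\beta .$$

We have $\alpha\ne0$, because $|e^{t_n\lambda_n}|>1$. On the other hand,
$|\alpha|\le2e^{t_na_n}/(e^{a_n}-1)$. So $(1-t_n)a_n$ is bounded, and $t_n\to1$.

Next,
$$1-\beta=\frac{e^{\nu_n}-e^{t_n\nu_n}}{e^{\nu_n}-1}$$
is not zero, because the two terms of the numerator have different moduli. But
$$|1-\beta|\le\frac{2e^{-t_na_n/d}}{1-e^{-a_n/d}}\xrightarrow[n\to\infty]{}0,$$
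which is absurd. So each point of $M\setminus\{o,m\}$ blocks only finitely many
of the $c_{x_n}$, and $(o,m)$ is not blockable.
\end{demo}

\section{Finite blocking property in polynomial growth}\label{sec-pol}

In this section $G$ has polynomial growth. Let $\U$ be the set of $x\in\g$ such
that all the eigenvalues of $\ad x$ have modulus less than $2\pi$. It is an open
neighbourhood of $0$ made of regular elements, and $\U+\n=\U$. By Lemma
\ref{lift}(i), there is a neighbourhood $V$ of $e$ such that
\begin{equation}\label{VVN}
VVN\subset\exp\U .
\end{equation}

\begin{lem}\label{commute}
Let $m$ satisfy Lemma \ref{local}, and let $x,x'\in\U$ be such that
$c_x(1)=c_{x'}(1)=m$. If $c_x$ and $c_{x'}$ meet at a point other than $o$ and
$m$, then $[x,x']=0$.
\end{lem}

\begin{demo}
We can assume that $x'\notin\R x$. Let $b=c_x(t)$, with $0<t<1$, be the common
point. Let $D$ be given by Lemma \ref{local}, and let $A$ be the map induced by
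$\ad x$ on $\g/\R x$. Since $x'$ is an eigenvector of $D$, its class $v$ in
$\g/\R x$ is an eigenvector of $f_t(A)$, with a real eigenvalue.

The non-zero eigenvalues of $A$ have the form $i\theta$ with $0<|\theta|<2\pi$,
and
$$f_t(i\theta)=e^{i(t-1)\theta/2}\,\frac{\sin(t\theta/2)}{\sin(\theta/2)}$$
is not real. So $v$ lies in the generalized kernel of $A$, and its eigenvalue is
$f_t(0)=t$. On this space, by (\ref{ft}), $f_t(A)-t$ is the product of $A$ with
an invertible map. Hence $Av=0$, that is, $[x,x']\in\R x$. Thus $x$ is an
eigenvector of $\ad x'$ with a real eigenvalue. As $G$ has polynomial growth,
this eigenvalue is $0$.
\end{demo}

\begin{lem}\label{many}
If $\Ad(\Gamma)$ is infinite, so is $\Ad(\Gamma\cap VN)$.
\end{lem}

\begin{demo}
Suppose first that some $y\in\n$ is not central in $\g$. Let $V_1$ be a compact
symmetric neighbourhood of $e$ with $V_1V_1\subset V$. Lemma \ref{rec}, with
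$l=e$, gives $s_n\to\infty$ and $v_n,w_n\in V_1$ such that
$\gamma_n=w_n^{-1}\exp(s_ny)v_n\in\Gamma$. Since $N$ is normal, $\gamma_n\in
VN$. Since $\ad y$ is nilpotent and non-zero, $e^{s\ad y}$ is a non-constant
polynomial in $s$. So $\Ad(\gamma_n)$ is unbounded.

Suppose now that $\n$ is central. Then the radical of $\g$ is nilpotent, hence
equal to $\n$, and $G=N\times K$ with $K$ semisimple. As $G$ has polynomial
growth, $K$ is compact. The projection of $\Gamma$ to $K$ is infinite, because
$\Ad(\Gamma)$ is. So it has infinitely many elements in every neighbourhood of
$e$. The centre of $K$ is finite, and the result follows.
\end{demo}

\begin{thm}\label{th-pol}
Let $G$ have polynomial growth. If $\Ad(\Gamma)$ is infinite, the generic pair
in some neighbourhood of the diagonal is not blockable. If $\Ad(\Gamma)$ is
finite, the generic pair is blockable.
\end{thm}

\begin{demo}
The second assertion is in Proposition \ref{prop-compact}. For the first one,
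note that the centralizer $Z(\gamma)$ of an element $\gamma\in\Gamma$ that is
not central in $G$ has smaller dimension than $G$. So the union $E'$ of the sets
$Z(\gamma)o$, over all such $\gamma$, is thin.

Let $m=go$, with $g\in V$, be a point outside $E'$ that satisfies Lemma
\ref{local}. By Lemma \ref{many}, there are $\gamma_n\in\Gamma\cap VN$ with
pairwise distinct $\Ad(\gamma_n)$. By (\ref{VVN}), $g\gamma_n=\exp(x_n)$ for
some $x_n\in\U$, and the $c_{x_n}$ connect $o$ to $m$.

If $[x_j,x_n]=0$ for some $j\ne n$, then $g\gamma_j$ commutes with $g\gamma_n$,
hence with the non-central element $\gamma_j^{-1}\gamma_n$. This would put
$m=g\gamma_jo$ in $E'$. So, by Lemma \ref{commute}, the curves $c_{x_n}$ are
pairwise disjoint outside $\{o,m\}$, and no finite set blocks them.
\end{demo}

We can now drop the assumption on the growth of $G$.

\begin{thm}\label{th-main}
Let $\Gamma$ be a lattice in a connected Lie group $G$. Then $G/\Gamma$ has the
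finite blocking property if and only if $G$ is abelian.
\end{thm}

\begin{demo}
If $\Ad(\Gamma)$ is finite, which includes the abelian case, this is Proposition
\ref{prop-compact}. Otherwise $G$ is not abelian, and Theorem \ref{th-exp} or
Theorem \ref{th-pol} gives a pair that is not blockable.
\end{demo}

\section{Further results}

\subsection{Semisimple groups}

For semisimple groups there is no exceptional pair. The proof combines Lemmas
\ref{rec} and \ref{closing} with an idea of Burns--Gutkin \cite{BG} and
Lafont--Schmidt \cite{LS}: a blocked curve can be recovered from the shorter of
its two pieces.

\begin{thm}\label{th-ss}
If $G\ne\{e\}$ is semisimple without compact factors, no pair in $G/\Gamma$ is
blockable.
\end{thm}

\begin{demo}
We use the notation of section \ref{sec-exp}; now $\bar G=G=L(y)$. Put
$g_s=\exp(sy)$, and let $\kappa>0$ be the trace of $\ad y$ on $\g^+$. The
constants implied by $\ll$ and $\asymp$ do not depend on $s$.

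The map $(p,k,q)\mapsto\exp(p)k\exp(q)$ is a diffeomorphism from $\g^+\times
G^0\times\g^-$ onto an open subset of $G$, contained in the big Bruhat cell. In
these coordinates, conjugation by $g_s$ becomes $(e^{s\ad y}p,k,e^{s\ad y}q)$.
So, for every small compact symmetric neighbourhood $V$ of $e$,
\begin{equation}\label{vol1}
\vol(V\cap g_{-s}Vg_s)\asymp e^{-\kappa s}\qquad(s\ge0).
\end{equation}
Let $C\subset G$ be compact. The convolution $1_{CV}*\delta_{g_s}*1_{VC}$ has
constant integral, and is at least $\vol(V\cap g_{-s}Vg_s)$ on $Cg_sC$. Hence
\begin{equation}\label{vol2}
\vol(Cg_sC)\ll e^{\kappa s}.
\end{equation}

{\em There are many curves.} Fix $m\in M$ and a small $V$, and let $H_s=\{h\in
Vg_sV:ho=m\}$. By Lemma \ref{rec}, with $lo=m$, there are arbitrarily large $s$
for which the set of $v\in V$ such that $g_svo\in Vm$ has volume $\gg1$. We only
consider these $s$. Each such $v$ satisfies $g_sv\in Vh$ for some $h\in H_s$. If
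$v_1$ and $v_2$ correspond to the same $h$, then $v_1v_2^{-1}\in V^2\cap
g_{-s}V^2g_s$. So (\ref{vol1}) gives $\#H_s\gg e^{\kappa s}$.

Each $h\in H_s$ is conjugate, by an element of $V$, to an element of $V^2g_s$.
If $V$ is small and $s$ is large, Lemma \ref{closing} therefore gives
$$h=\exp(x_h),\qquad x_h=\Ad(c)(z+sy),$$
with $c$ close to $e$ and $z\in\g^0$ close to $0$. Since $z$ commutes with $y$,
the eigenvalues of $\ad x_h$ have imaginary parts in $]-\pi,\pi[$. Moreover
$|x_h|\ll s$, and there is a fixed compact set $C$ such that $\exp(tx_h)\in
Cg_{ts}C$ for $0\le t\le1$.

{\em Few of them go through a given point.} Let $b=c_{x_h}(t)$ with $0<t<1$, and
put $t'=\min(t,1-t)$ and $k=\exp(t'x_h)$. Then $k$ belongs to
$X=\bigcup_{0\le u\le s/2}Cg_uC$, and either $ko=b$ or $kb=m$. The solutions $k$
of either equation have disjoint translates $V'k$, for a fixed small
neighbourhood $V'$ of $e$. By (\ref{vol2}), $\vol(V'X)\ll se^{\kappa s/2}$. So
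there are $\ll se^{\kappa s/2}$ possibilities for $k$.

The principal logarithm of $\Ad k$ is $t'\ad x_h$, so $k$ determines the ray
$\R_+x_h$. On a given ray, the vectors $x$ such that $c_x(1)=m$ are uniformly
separated, because the stabilizer of $m$ is discrete. So $k$ comes from $\ll s$
elements $h$.

Hence a finite subset of $M\setminus\{o,m\}$ blocks $\ll s^2e^{\kappa s/2}$ of
the curves $c_{x_h}$. For large $s$, it misses one of them.
\end{demo}

By the remark that opens section \ref{compact}, every pair in such a space also
has infinitely many midpoints. Gutkin had obtained this for the pairs $(p,p)$ in
$SL(n,\R)/SL(n,\Z)$ \cite{Gu}.

\subsection{Non-discrete stabilizers}\label{nondiscrete}

\begin{thm}\label{th-general}
Let $H$ be a closed subgroup of a connected Lie group $G$, with Lie algebra
$\h$. Suppose that $G/H$ has a finite non-zero invariant measure. Then $G/H$ has
the finite blocking property if and only if $[\g,\g]\subset\h$.
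\end{thm}

\begin{demo}
If $\h$ is an ideal, the identity component $H^\circ$ acts trivially, and
Theorem \ref{th-main} applies to the lattice $H/H^\circ$ of $G/H^\circ$. So we
assume that $\h$ is not an ideal, and we look for a non-blockable pair.

Some $\eta\in\h$ acts non-trivially on $\g/\h$. This action has trace zero,
because there is an invariant measure, so it is not scalar. Choose $v\in\g$ such
that $v$ and $[v,\eta]$ are independent modulo $\h$. Let $o$ be the coset $H$,
and for small $\varepsilon>0$ and small $s$ put
$$x_s=\log(\exp(\varepsilon v)\exp(s\eta)),\qquad c(s,t)=\exp(tx_s)o .$$
All the curves $c(s,\cdot)$ connect $o$ to $\exp(\varepsilon v)o$.

We identify the tangent space at $c(s,t)$ with $\g/\h$ by means of
$\exp(-tx_s)$. The left logarithmic derivative of $\exp(x_s)$ is $\varphi(-\ad
x_s)\dot x_s=\eta$. Hence $\partial_tc=x_s$ and $\partial_sc=f_t(-\ad x_s)\eta$
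modulo $\h$. The analytic function $f_t(z)-t$ vanishes for $t=0$ and for $t=1$.
So (\ref{ft}) gives, at $s=0$ and uniformly in $t$,
$$\partial_tc=\varepsilon v,\qquad
\frac{\partial_sc}{t(1-t)}=\frac\varepsilon2[v,\eta]+O(\varepsilon^2)
\pmod\h .$$
For small $\varepsilon$ these two vectors are independent. Both extend
continuously to $t\in[0,1]$, so they stay independent for $|s|$ less than some
$s_0>0$. Thus $c$ is an immersion on $]-s_0,s_0[\,\times\,]0,1[$, and its fibres
are countable. A finite set therefore blocks only countably many of the curves
$c(s,\cdot)$.
\end{demo}

\section*{Conclusion}

Among homogeneous spaces of finite volume, the finite blocking property
characterizes the tori acted on by translations. In particular, when it holds,
$2^{\dim M}$ points suffice for every pair.

It remains to describe the exceptional pairs in Theorem \ref{th-exp}. They can
exist. In the example of section \ref{compact}, no curve connects $o$ to
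$(2\pi,u)o$ when $u\notin\Z[i]$, and this persists in a product with any other
quotient. If $G$ has exponential growth, can a pair be blockable when it is
joined by a curve $c_x$ with $x$ regular?

\end{document}
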